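# Hamiltonian Reordering with Borrowed Qubits for Near-Optimal Trotterization Depth

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Graph coloring schedules the terms of a local Pauli Hamiltonian in a depth proportional to $\Delta$, the largest number of terms on one qubit. We show that the average load of a qubit matters instead, even when no ancilla is available. For $m$ terms on $n$ qubits, let $d=\lceil m/n\rceil$. For fixed locality and any fixed $\varepsilon>0$, we reorder the terms so that a Trotter step with arbitrary real coefficients has an exact, ancilla-free circuit of depth $O\big((d+\log\Delta)\log^{1+\varepsilon}(2\Delta/d)\big)$. For every choice of terms and almost all coefficients, depth $\Omega(d+\log\Delta)$ is necessary. The method splits busy qubits into copies that are stored on other qubits of the system, whose states are unknown. On some connected max-cut instances, it lowers the depth of a layer of the Quantum Approximate Optimization Algorithm (QAOA) to $O(\log^{2+\varepsilon}n)$, whereas every coloring and every ancilla-free Pauli network needs depth $\Omega(\sqrt n)$.

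## 1 Introduction

### 1.1 Background

Trotterization approximates the evolution of a Hamiltonian $H=\sum_j a_jP_j$ by products of the rotations $e^{-i\theta_jP_j}$. The depth of one such product determines how long the qubits must stay coherent during each step.

Ho Thanh [1] reduces this depth by reordering. Terms that share a qubit receive different colors, and each color is executed in parallel. For Ising Hamiltonians, the Misra–Gries algorithm [2] uses at most $\Delta+1$ colors, where $\Delta$ is the maximum degree. No coloring uses fewer than $\Delta$, so little more can be gained from a better coloring algorithm.

When degrees are uneven, however, such a schedule leaves most qubits idle. They cannot serve as ordinary ancillas because they hold data. We show how to put them to work anyway.

### 1.2 Contribution

Let $P_1,\dots,P_m$ be distinct non-identity Pauli strings on $n$ qubits, each acting on at most $k$ qubits. The *degree* of a qubit is the number of strings acting on it, and $\Delta$ is the maximum degree. We write

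$$d=\lceil m/n\rceil,\qquad R=\Delta/d\ge 1,\qquad \lg x=\max(1,\log_2x).$$

Thus $R$ measures how uneven the degrees are. For a given order of the terms, a *Trotter step* is

$$U(\theta)=e^{-i\theta_1P_1}\cdots e^{-i\theta_mP_m},\qquad\theta\in\mathbb R^m.\tag{1}$$

Circuits consist of one- and two-qubit gates with all-to-all connectivity. Hidden constants depend only on $k$ and $\varepsilon$.

**Theorem 1.** *Fix $k\ge1$ and $0<\varepsilon\le1$. The terms can be ordered so that, for all $\theta$, the operator $U(\theta)$ has an exact circuit on the same $n$ qubits of depth*

$$O\big((d+\lg\Delta)\,\lg^{1+\varepsilon}R\big).\tag{2}$$

*The order and the circuit are computable in polynomial time. The vector $\theta$ enters only through $Z$-rotations, each by a fixed rational multiple of one $\theta_j$.*

**Theorem 2.** *For every list of terms, every order and almost every $\theta$, any circuit implementing $U(\theta)$ up to a global phase has depth $\Omega(d+\lg\Delta)$. This holds even with up to $n$ clean ancillas.*

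The bound (2) is always $O(\Delta)$, so it is never asymptotically worse than coloring. By Theorem 2, it is within a factor $O(\lg^{1+\varepsilon}R)$ of the best circuit for *each* list of terms with generic coefficients.

| Method | Ancillas | Depth of one step |
|---|---|---|
| Coloring [1] | none | $\Theta(\Delta)$ |
| Pauli networks (Proposition 8) | none | at least the density of the densest set of qubits |
| Fan-out [8], Ising case | $\le n$, clean | $O(d+\lg\Delta)$ |
| **Theorem 1** | **none** | $O((d+\lg\Delta)\lg^{1+\varepsilon}R)$ |
| Any circuit (Theorem 2) | $\le n$, clean | $\Omega(d+\lg\Delta)$ |

Section 3 proves Theorem 1. Section 4 proves Theorem 2, and shows that the exponent $1+\varepsilon$ cannot be lowered below $1$ for circuits of the kind we construct. Section 5 treats QAOA.

### 1.3 Related works

Besides [1], colorings have been used to bound the depth of fermionic simulation [3] and of QAOA [4]. More flexible ancilla-free methods change basis with CNOT or Clifford gates between rotations [5, 6]. They remain subject to the linear-independence constraint behind the matroid partitioning of [5], which Theorem 1 escapes. Optimal depth is known for general diagonal unitaries [7], but that bound is exponential in the number of qubits involved.

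The closest result is that of Burov and Javerzac [8], who build on the parallelization of commuting gates by Moore and Nilsson [9]. They copy each spin onto a number of *clean* ancillas proportional to its degree, then color the split graph. Our plan of splitting and then coloring is theirs. The new point is that no ancilla is needed. Stephen et al. [10] obtain other space–depth trade-offs from ancillas and measurements.

Computing on borrowed memory goes back to [11], and is central to catalytic computation [12] and to [13]. Folkertsma et al. [14] use borrowed qubits alone to parallelize Clifford circuits and certain products of monomial phase gates. To our understanding, those phases are roots of unity of bounded order. For such phases a borrowed counter may overflow harmlessly. For arbitrary real angles it may not, and this is the main difficulty we address. Catalytic algorithms keep their registers in range with the help of clean workspace [15], which we do not have.

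Our overflow protection is related in spirit to conditionally clean ancillas [16] and to the encodings of Dodis, Pătraşcu and Thorup [17]. Applying Toom–Cook interpolation to phases is an idea of Kahanamoku-Meyer and Yao [18]. Our grouping of terms is a form of color-coding [19], and Theorem 2 adapts standard parameter-counting [20] and light-cone arguments.

## 2 Preliminaries

### 2.1 Trotterization

A first-order step of duration $t$ is Equation 1 with $\theta_j=ta_j$. The product in the reverse order is $U(-\theta)^\dagger$, so it has the same depth. The fourth-order formula used in [1] consists of ten such products, and Theorem 1 therefore applies to it, as to any Suzuki formula of fixed order.

Our circuits add no error to the product formula. Its usual error bounds [21] apply to our order as to any other. If the terms commute, then $U(ta)=e^{-itH}$ exactly.

### 2.2 Overlapping

Two strings *overlap* if they act on a common qubit. If every qubit lies in at most $D$ strings of weight at most $k$, then each string overlaps fewer than $kD$ others. Greedy coloring, such as Algorithm 1 of [1], then uses at most $kD$ colors. Each rotation has a circuit of depth $O(k)$ on its own qubits. Hence commuting rotations of maximum degree $D$ can be executed in depth $O(D)$.

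### 2.3 Reversible circuits

A circuit is *reversible* if its overall action permutes the computational basis. A *borrowed* qubit may be in any state, possibly entangled, and must eventually be restored. We identify a diagonal operator $f$ with its eigenvalue function $f(z)$ on basis states. For reversible $V$, the operator $V^\dagger fV$ is then the function $f(Vz)$.

We use four standard operations.

1. **Fan-out.** A CNOT from one control to $q$ targets has depth $O(\lg q)$ without ancillas. Let $C$ be a doubling tree of CNOTs on the targets that maps $10\cdots0$ to $11\cdots1$. Apply $C^{-1}$, then a CNOT to the first target, then $C$.
2. **Multi-controlled NOT.** A NOT with $q$ controls has an exact circuit of depth $O(\lg^3q)$ using one borrowed qubit [22].
3. **Controlled swap.** Two $q$-bit words can be swapped under one control in depth $O(\lg q)$, using $q$ borrowed qubits. Swap each pair of bits under its own borrowed control, fan out the true control onto the borrowed qubits, and repeat both steps.
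4. **Adding a constant.** Adding $\pm2^i$ modulo $2^w$ is a cascade of at most $w$ multi-controlled NOTs. Adding an integer of absolute value at most $G$ thus has depth $O(w\lg G\lg^3w)$.

A *form* on a register is an operator $g=\sum_ic_iZ_i$ with integer coefficients. Its *norm* is $\sum_i|c_i|$. Flipping all bits of the register negates $g$.

A *counter* of width $w$ is a register read as an integer $y\in\{0,\dots,2^w-1\}$. Its *height* is the form

$$h=\sum_{i=0}^{w-1}2^iZ_i=2^w-1-2y.\tag{3}$$

## 3 Hamiltonian Reordering

A CNOT from a qubit $a$ to a borrowed qubit copies $Z_a$ only up to an unknown sign. We instead *add* $Z_a$ to a borrowed counter. The change in height then reveals $Z_a$ whatever the initial value, unless the counter overflows. We first rule out overflow for many counters at once.

### 3.1 Preventing overflow

**Lemma 3.** *Consider $2^\ell$ words of $\ell+1$ bits each. There are a reversible circuit $E$ on these words and a distinguished bit $c$ among them with the following property: if $c=0$ in the input of $E$, then no word of the output is all ones. The circuit has depth $O((\ell+1)\lg^3(\ell+1))$ and uses $\ell+1$ borrowed qubits per word.*

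```
1: function TOURNAMENT(2^ℓ words of ℓ+1 bits)
2:     repeat ℓ times
3:         ▷ Loop invariant: if some input word was all ones,
             then some active word is all ones
4:         pair up the active words
5:         for each pair (α₀α′, β₀β′), in parallel, do    ▷ α₀, β₀ are bits
6:             if α′ is not all ones then (α₀, β₀) ← (1 − β₀, α₀)
7:             if α₀ = 0 then swap α′ and β′
8:             keep only the bits at the position of α′ active
9:     c ← the position of the last active bit
```

Algorithm 1: A reversible tournament that detects an all-ones word

*Proof.* Lines 6 and 7 of Algorithm 1 each apply a permutation to bits that do not appear in their condition, so they are reversible. Line 6 takes $O(1)$ multi-controlled NOTs and line 7 is a controlled swap. This gives the depth. Each iteration halves the number of active words and shortens them by one bit, so exactly one bit remains.

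To check the invariant, consider a pair containing an all-ones word.

- If $\alpha_0\alpha'$ is all ones, neither line acts.
- If $\beta_0\beta'$ and $\alpha'$ are all ones, then the kept word is all ones with or without the swap.
- If $\beta_0\beta'$ is all ones and $\alpha'$ is not, line 6 sets $\alpha_0=0$, and line 7 moves $\beta'$ into the kept position.

So the tournament maps every input containing an all-ones word to an output with $c=1$. Take $E$ to be its inverse. □

### 3.2 Copying onto borrowed qubits

Lemma 3 protects the counters only when $c=0$, and we do not know $c$. We therefore arrange for the case $c=1$ to cancel, then repeat with $c$ flipped.

**Lemma 4.** *Let $g_1,\dots,g_r$ be forms of norm at most $G\ge1$ on a register $x$ of $u$ qubits, with repetitions allowed. Let $2^w\ge8rG$. Take $4rw$ further qubits. Among them are $r$ disjoint counters of width $w$, with heights $h_1,\dots,h_r$, such that*

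$$g_j=\frac14\sum_{\tau=1}^4(-1)^\tau\,V_\tau^\dagger h_jV_\tau\qquad(1\le j\le r).\tag{4}$$

*Here $V_1,\dots,V_4$ are reversible circuits on $x$ and the further qubits. They do not depend on $j$ and have depth $O(uw\lg G\lg^3w)$.*

We say that counter $j$ is a *copy* of $g_j$.

*Proof.* Let $\ell=\lceil\log_2r\rceil$. Take $2^\ell<2r$ counters, each with $w$ scratch qubits for the operations of Section 2.3. Since $2^{\ell+1}<4r$, we have $2^{w-\ell-1}>2G$. We define three circuits.

- $E$ is the circuit of Lemma 3 on the $\ell+1$ most significant bits of the counters. Let $c$ be its distinguished bit.
- $F$ flips all bits of $x$ if $c=0$. This is a fan-out.
- $A$ adds $G+g_j(x)$ to counter $j$ modulo $2^w$, for all $j\le r$.

To build $A$, write $g_j=\sum_ic_{ji}Z_i$ and first add $G$ to each counter. Then, for each bit $x_i$ in turn, fan out $x_i$ onto all bits of the counters, add $c_{ji}$ to counter $j$, and fan out $x_i$ again. Complementing a counter maps $y$ to $-1-y$, so this adds $(-1)^{x_i}c_{ji}$. Each fan-out has depth $O(\lg(rw))=O(w)$. All three circuits thus meet the depth bound.

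With $X_c$ the NOT gate on $c$, set

$$V_1=AE,\qquad V_2=AEF,\qquad V_3=V_1X_c,\qquad V_4=V_2X_c.$$

Fix a basis state $z$, and let $y_j(\cdot)$ denote the value of counter $j$. If $c=1$, then $V_1z=V_2z$.

Suppose $c=0$. Since $F$ changes only $x$, counter $j$ has the same value $y$ after $E$ in both $V_1$ and $V_2$. Its top $\ell+1$ bits are not all ones, so $y\le2^w-1-2^{w-\ell-1}$. The circuit $A$ then adds $G+g_j(x)$ in $V_1$ and $G-g_j(x)$ in $V_2$. Both numbers lie in $[0,2G]$, so neither addition overflows. Hence, in all cases,

$$y_j(V_1z)-y_j(V_2z)=2g_j(x)\,[c=0],\qquad y_j(V_3z)-y_j(V_4z)=2g_j(x)\,[c=1],$$

where the second identity is the first applied to $X_cz$. Adding them and using Equation 3 gives Equation 4. □

Equation 4 is an operator identity, so it assumes nothing about the state of the further qubits.

### 3.3 Substituting copies into a Hamiltonian

Consider disjoint registers, called *sites*, each assigned a *class* in $\{1,\dots,k\}$. A *product* is an operator $f_1\cdots f_k$, where $f_i$ is either $1$ or a form on a site of class $i$.

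Apply Lemma 4 to some of the sites, using disjoint sets of further qubits that lie outside all sites. Assign each occurrence of a factor $f$ on one of these sites to a copy of $f$, and let $f'$ be the height of that copy. For all other factors let $f'=f$.

**Lemma 5.** *If $K=\sum_j\varphi_j\,f_{j,1}\cdots f_{j,k}$ is a real combination of products, then*

$$e^{-iK}=\prod_{\sigma\in\{1,2,3,4\}^k}V_\sigma^\dagger\,e^{-iK_\sigma}\,V_\sigma,\qquad K_\sigma=\sum_j\pm4^{-k}\varphi_j\,f'_{j,1}\cdots f'_{j,k}.\tag{5}$$

*Each $V_\sigma$ runs one circuit of Lemma 4 per copied site, in parallel. Neither $V_\sigma$ nor the signs depend on the $\varphi_j$.*

*Proof.* Let $V^{(i)}_\tau$ be the product of the circuits $V_\tau$ over the copied sites of class $i$. Every factor in position $i$ satisfies

$$f_{j,i}=\sum_{\tau=1}^4\pm\tfrac14\,V_\tau^{(i)\dagger}f'_{j,i}V_\tau^{(i)}.$$

For a copied factor this is Equation 4. Any other factor commutes with $V^{(i)}_\tau$, and we take all signs positive.

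Different classes involve disjoint qubits. Multiplying over $i$ and setting $V_\sigma=\prod_iV^{(i)}_{\sigma_i}$ therefore gives $K=\sum_\sigma V_\sigma^\dagger K_\sigma V_\sigma$. The summands are diagonal, so they commute. □

In $K_\sigma$, we regard the copies and the uncopied sites as the new sites. A copy inherits the class of its origin. Lemma 5 can then be applied again.

### 3.4 Multiplying heights

A product of $k$ heights of width $b$ expands into $b^k$ Pauli strings, which is too many for Theorem 1. Interpolation replaces it by $O(b)$ products of forms of much smaller norm.

Let $s\ge1$ and $t\ge2$ be integers with $t^s\ge b$. Write $i_1,\dots,i_s$ for the base-$t$ digits of an index $i<b$, least significant first. For the height $f$ of a counter of width $b$ and for $\xi\in\mathbb R^s$, define

$$f^\xi=\sum_{i=0}^{b-1}\xi_1^{i_1}\cdots\xi_s^{i_s}\,Z_i,$$

with $0^0=1$. If $f$ is $1$ or a single $Z_a$, define $f^\xi=f$. Let $\Gamma=\{0,1,\dots,k(t-1)\}^s$.

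**Lemma 6.** *There are rationals $\lambda_\gamma$ such that, for all factors $f_1,\dots,f_k$ of these three kinds,*

$$f_1\cdots f_k=\sum_{\gamma\in\Gamma}\lambda_\gamma\,f_1^\gamma\cdots f_k^\gamma.\tag{6}$$

*Each $f_i^\gamma$ is $1$ or a form of norm at most $b\,(kt)^{st}$.*

*Proof.* On a fixed basis state, $f_1^\xi\cdots f_k^\xi$ is a polynomial in $\xi$ of degree at most $k(t-1)$ in each variable. At $\xi^*=(2,2^t,\dots,2^{t^{s-1}})$ we have $f^{\xi^*}=f$. Let $\lambda_\gamma$ be the value at $\xi^*$ of the Lagrange basis polynomial of the point $\gamma$ of the grid $\Gamma$. This proves Equation 6. For $\gamma\in\Gamma$, each of the $b$ coefficients of a height $f^\gamma$ is an integer between $0$ and $(kt)^{st}$. □

### 3.5 Coloring a split Hamiltonian

Call a group of $Z$-strings *splittable* if it meets two conditions:

- no string acts on a certain set $B$ of at least $n/(2k+2)$ qubits;
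- the other qubits are divided into $k$ classes, and no string acts on two qubits of the same class.

**Proposition 7.** *Let $\delta$ be a positive integer. Consider a splittable group of $m'\le\delta n$ strings of maximum degree at most $\Delta$. The product of their rotations has an exact circuit on the $n$ qubits of depth $O(\delta\lg^{1+\varepsilon}(\Delta/\delta))$.*

*Proof.* Set

$$s=\lceil2(k+3)/\varepsilon\rceil,\qquad b=\big\lceil\log_2\big(8\lceil\Delta/\delta\rceil\big)\big\rceil,\qquad t=\lceil b^{1/s}\rceil,$$

$$L=|\Gamma|,\qquad G=b(kt)^{st},\qquad w=\lceil\log_2(8LG)\rceil,\qquad T=32k(k+1)\,\delta Lw.$$

Here $s$ is a constant, and

$$b\le L\le(2k)^sb,\qquad w=O(t\lg t+\lg b)=O(b^{2/s}).$$

Let $D_a$ be the degree of qubit $a$ within the group, so that $\sum_aD_a\le km'$. Call $a$ *heavy* if $D_a>T$, and *light* otherwise. Initially the sites are the single qubits outside $B$, and each string is a product. All further qubits below are taken from $B$, and the two steps use disjoint ones.

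*Step 1: wide copies.* For each heavy $a$, make $\lceil D_a/T\rceil$ copies of $Z_a$ of width $b$. Lemma 4 allows this because $\lceil D_a/T\rceil\le\lceil\Delta/\delta\rceil$. Assign at most $T$ terms to each copy and apply Lemma 5.

We obtain $4^k$ Hamiltonians, which differ only in the signs of their coefficients. Their sites are the wide counters and the light qubits. Each site occurs in at most $T$ products.

*Step 2: narrow copies.* In each of these Hamiltonians, replace every product by $L$ products using Lemma 6. Then make copies of width $w$ as follows.

- A wide counter with height $h$ now occurs through the $L$ forms $h^\gamma$, each in at most $T$ products. Make one copy of each form.
- A light qubit $a$ now occurs in $D_aL$ products, always as $Z_a$. If $D_aL>T$, make $\lceil D_aL/T\rceil\le L$ copies of $Z_a$ and assign at most $T$ products to each. Otherwise leave $a$ uncopied.

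Each site requests at most $L$ copies, of norm at most $G$, so width $w$ suffices. Applying Lemma 5 again gives $16^k$ Hamiltonians in total. In each, every site is a narrow counter or a single qubit, and occurs in at most $T$ products.

*Step 3: coloring.* Expand the heights into single-qubit $Z$ operators. Each product becomes a combination of $Z$-strings of weight at most $k$, and any one qubit lies in at most $w^{k-1}$ of them. The maximum degree is now at most $Tw^{k-1}$. By Section 2.2, each of the $16^k$ evolutions has depth $O(Tw^{k-1})=O(\delta bw^k)$.

*Space.* Since $\lceil x\rceil\le2x$ for $x\ge1$, a heavy qubit $a$ has at most $2D_a/T$ wide copies. Any qubit $a$, heavy or light, gives rise to at most $2LD_a/T$ narrow copies. By Lemma 4, the number of further qubits is at most

$$4b\cdot\frac{2km'}T+4w\cdot\frac{2kLm'}T\le\frac{16kLw\,\delta n}T=\frac n{2k+2}.$$

They therefore fit in $B$.

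*Depth.* The circuits of Lemma 4 have depth $O(b\lg^3b)$ in Step 1 and $O(bw\lg G\lg^3w)$ in Step 2. Both are $O(bw^3)$, because $\lg b\le w$ and $\lg G\le w$. They are run a constant number of times. The total depth is

$$O(\delta bw^{k+3})=O\big(\delta b^{1+2(k+3)/s}\big)=O(\delta b^{1+\varepsilon}),$$

and $b=O(\lg(\Delta/\delta))$. □

### 3.6 Reordered Hamiltonian

It remains to divide the terms into few splittable groups.

*Proof of Theorem 1.* If $n\le k$, then $m$ is bounded and there is nothing to prove. Otherwise, divide the qubits into parts $B_0,\dots,B_k$, each of size at least $\lfloor n/(k+1)\rfloor\ge n/(2k+2)$. Every term avoids at least one part.

Color the qubits greedily with at most $k\Delta$ colors, so that qubits sharing a term have different colors. The *label* of a qubit consists of its color and its part. The *type* of a term is the set of pairs (label, Pauli letter) over the qubits on which it acts. The number $M$ of types that occur is at most $(3k(k+1)\Delta+1)^k$.

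A *frame* selects one part $B_\beta$, and gives each label a letter in $\{X,Y,Z\}$ and a class in $\{1,\dots,k\}$. It *catches* a term if

- the term avoids $B_\beta$,
- its letters agree with those of the frame, and
- its qubits lie in distinct classes.

This depends only on the type of the term. The terms caught by one frame commute, and a single layer of one-qubit Clifford gates turns them into a splittable group. A uniformly random frame catches any given type with probability at least

$$p=\frac1{k+1}\cdot3^{-k}\cdot\frac{k!}{k^k}.$$

Give each type a weight equal to its number of terms plus $m/M$. The total weight is $2m$. For $i=0,1,\dots$, choose a frame that catches at least a fraction $p$ of the remaining weight, and remove the terms it catches as group $i$. The method of conditional expectations finds such a frame in polynomial time.

Before round $i$, the remaining weight is at most $2m(1-p)^i$. This bounds the size of group $i$. Since every type has weight greater than $m/M$, the process stops after $N=O(\lg M)=O(\lg\Delta)$ rounds.

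Order the terms by group, and apply Proposition 7 to group $i$ with $\delta_i=\lceil2d(1-p)^i\rceil$. We have

$$\delta_i\le2d(1-p)^i+1,\qquad\lg(\Delta/\delta_i)\le\min(\lg R+i,\ \lg\Delta).$$

Up to a constant factor, the total depth is therefore at most

$$\sum_{i\ge0}2d(1-p)^i(\lg R+i)^{1+\varepsilon}+N\lg^{1+\varepsilon}\Delta=O\big(d\lg^{1+\varepsilon}R+\lg^{2+\varepsilon}\Delta\big).$$

From $\lg\Delta\le\lg R+\lg d$ we get $\lg^{2+\varepsilon}\Delta=O(\lg^{2+\varepsilon}R+d)$. Together with $\lg R\le\lg\Delta$, this gives Equation 2.

All steps are explicit and take polynomial time. The coefficients enter only in Step 3 of Proposition 7. There, each string has as coefficient a fixed rational multiple of the $\theta_j$ from which it descends. □

## 4 Lower Bounds

### 4.1 Arbitrary circuits

*Proof of Theorem 2.* Let $D$ be the depth and $a\le n$ the number of clean ancillas, which start and end in $|0\rangle$.

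*Parameters.* Up to phase, a two-qubit gate has 15 real parameters and a one-qubit gate has 3. There are finitely many gate layouts of depth $D$. The operators they implement, with arbitrary global phase, thus lie in a finite union of smooth images of compact manifolds of dimension at most $1+\frac{15}2(n+a)D$. This union has Hausdorff dimension at most the same number.

The map $(\phi,\theta)\mapsto e^{i\phi}U(\theta)$ is real analytic. Its partial derivatives at the origin are $iI,-iP_1,\dots,-iP_m$, which are linearly independent. It therefore has rank $m+1$ outside a null set, and is locally bi-Lipschitz there. So the preimage of a set of dimension less than $m+1$ is null. Hence, for almost every $\theta$,

$$D\ge\frac{2m}{15(n+a)}\ge\frac m{15n}.\tag{7}$$

*Light cone.* Let $v$ be a qubit of degree $\Delta$. Some one-qubit Pauli operator $Q$ on $v$ anticommutes with at least $2\Delta/3$ terms. Let $S$ be the union of the supports of these terms.

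For such a term $P_j$, the derivative of $U(\theta)^\dagger QU(\theta)$ in $\theta_j$ at the origin is $2iP_jQ$, which has the same support as $P_j$. So for each qubit of $S$, the commutator of $U^\dagger QU$ with some Pauli operator on that qubit is a nonzero analytic function of $\theta$. For almost every $\theta$, then, $U^\dagger QU$ acts nontrivially on every qubit of $S$.

A circuit of depth $D$ spreads $Q$ to at most $2^D$ qubits, and projecting the ancillas onto $|0\rangle$ cannot enlarge this support. Thus $|S|\le2^D$. At most $(4|S|)^k$ strings of weight at most $k$ are supported in $S$, so

$$D\ge\tfrac1k\log_2(2\Delta/3)-2.\tag{8}$$

Equation 7 also gives $D\ge1$. The three bounds together yield $D=\Omega(d+\lg\Delta)$. □

### 4.2 Pauli networks

A *Pauli network* consists of Clifford gates and one single-qubit rotation per term. When the rotation for $P_j$ is applied, the preceding Clifford gates must have mapped $\pm P_j$ to its axis. This covers coloring schedules, parity networks of CNOT gates, and the networks of [6].

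For a nonempty set $S$ of qubits, let $m_S$ be the number of terms supported in $S$. The next observation is the independence constraint of [5].

**Proposition 8.** *An ancilla-free Pauli network has depth at least $m_S/|S|$ for every $S$.*

*Proof.* The rotations of one layer act on different qubits. The corresponding terms therefore commute and are independent. At most $|S|$ independent commuting Pauli strings are supported in $S$. □

### 4.3 Reversible networks

Suppose all terms are $Z$-strings. A *reversible network* alternates fixed permutations of the basis of the $n$ qubits with layers of rotations. Each rotation $g$ has the form $e^{-ic_g\theta_{j(g)}Z}$, for a fixed real $c_g$ and a fixed index $j(g)$. The network must implement $U(\theta)$ up to a global phase for all $\theta$.

For $Z$-strings, the circuits of Theorem 1 are reversible networks. The following bound holds even if arbitrary permutations are free.

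**Proposition 9.** *For every $S$, the number $D$ of rotation layers of a reversible network satisfies*

$$D=\Omega\left(\frac{m_S}n\cdot\frac{\lg(n/|S|)}{\lg\lg(n/|S|)}\right).$$

*Proof.* Assume $m_S\ge1$. Let $z$ be a uniformly random basis input, and let $y_g(z)=\pm1$ be the value of $Z$ on the wire of rotation $g$. Within a layer, the $y_g$ are independent uniform signs.

Comparing phases and differentiating in $\theta_j$ shows that $P_j-\sum_{j(g)=j}c_gy_g$ is constant. Its mean is zero, so

$$P_j=\sum_{j(g)=j}c_g\,y_g.\tag{9}$$

Let $\ell_j\ge1$ be the number of rotations in this sum, and let $\mu_g=\mathbb E[y_g\mid z_S]$. We bound $\sum_g\mathbb E\mu_g^2$ from both sides.

For the upper bound, Pinsker's inequality gives $\mathbb E\mu_g^2\le2I(y_g;z_S)$, with mutual information in nats. By independence, these informations sum to at most $H(z_S)=|S|\ln2$ within a layer. Hence

$$\sum_g\mathbb E\mu_g^2\le2|S|D.\tag{10}$$

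For the lower bound, let $P_j$ be supported in $S$. Equation 9 is a consistent linear system in the $c_g$, with one equation per $z$ and with entries $\pm1$. Apply Cramer's rule and Hadamard's inequality to a maximal nonsingular submatrix, whose determinant is a nonzero integer. This gives a solution $c'$ with $|c'_g|\le\ell_j^{\ell_j/2}$. Then

$$1=\mathbb E P_j^2=\sum_{j(g)=j}c'_g\,\mathbb E[\mu_gP_j].$$

By Cauchy–Schwarz, some $g$ with $j(g)=j$ has $\mathbb E\mu_g^2\ge\ell_j^{-\ell_j-2}$.

Let $\Lambda=2nD/m_S$. Since $m_S\le\sum_j\ell_j\le nD$, we have $\Lambda\ge2$, and at least half of the terms supported in $S$ have $\ell_j\le\Lambda$. Equation 10 gives

$$\frac{m_S}2\,\Lambda^{-\Lambda-2}\le2|S|D=\frac{|S|\Lambda m_S}n.$$

That is, $\Lambda^{\Lambda+3}\ge n/(2|S|)$, which implies the claim. □

For example, take an Ising Hamiltonian whose interactions form a $\Delta$-regular graph on $S$ with at least $n$ edges, the other qubits being idle. Then $d=\Theta(m_S/n)$ and $R=\Theta(n/|S|)$. If $d\ge\lg\Delta$, the optimal depth of a reversible network lies between

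$$\Omega\big(d\,\lg R/\lg\lg R\big)\quad\text{and}\quad O\big(d\,\lg^{1+\varepsilon}R\big).$$

In this model, one logarithm is thus essentially the true cost of having no ancillas.

## 5 Application to QAOA

A layer of QAOA [23] applies $e^{-i\gamma C}$ for an Ising cost operator $C$, followed by one layer of $X$-rotations. The terms of $C$ commute, so Theorem 1 implements $e^{-i\gamma C}$ exactly. During optimization, only rotation angles need to be updated.

**Corollary 10.** *For any Ising cost operator with real couplings and fields, a QAOA layer has an exact ancilla-free circuit of depth $O((d+\lg\Delta)\lg^{1+\varepsilon}R)$. In particular, if there are $O(n)$ terms, the depth is $O(\lg^{2+\varepsilon}n)$ whatever the graph.*

To see the size of the gain, take a clique on $\lceil\sqrt n\rceil$ vertices, and attach to it a path through all the remaining vertices. This graph is connected and has at most $2n$ edges. For its max-cut operator, with any nonzero weights:

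- every coloring needs $\Omega(\sqrt n)$ colors;
- every ancilla-free Pauli network has depth $\Omega(\sqrt n)$, by Proposition 8;
- Corollary 10 gives depth $O(\lg^{2+\varepsilon}n)$.

Theorem 1 does not require every qubit to carry a term. If the device has $a$ other qubits in an unknown state, we may replace $n$ by $n+a$. By Equations 7 and 8, for generic coefficients the resulting depth is within a factor $O(\lg^{1+\varepsilon}\Delta)$ of anything achievable with $a$ clean ancillas.

## 6 Conclusion

Coloring a local Hamiltonian gives a depth governed by its maximum degree. Splitting busy qubits over borrowed ones before coloring gives a depth governed by the average degree. The construction is exact, uses no ancilla, and is optimal up to a factor $O(\lg^{1+\varepsilon}R)$ for every list of terms with generic coefficients.

These results are asymptotic, and we report no experiments. The constants are large and grow quickly with $k$ and $1/\varepsilon$. The circuits use more gates than a coloring schedule and assume all-to-all connectivity, so we do not claim a gain at the sizes benchmarked in [1]. Theorem 2 does not cover special coefficients, such as those of unweighted max-cut.

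It remains open whether circuits outside the model of Section 4.3 can reach depth $O(d+\lg\Delta)$ without ancillas.

## References

[1] C. Ho Thanh. Hamiltonian reordering for shallower Trotterization circuits. arXiv preprint, March 2025.

[2] J. Misra, D. Gries. A constructive proof of Vizing's theorem. *Inf. Process. Lett.* 41, 1992.

[3] J. Bringewatt, Z. Davoudi. Parallelization techniques for quantum simulation of fermionic systems. *Quantum* 7, 2023.

[4] R. Herrman, J. Ostrowski, T. Humble, G. Siopsis. Lower bounds on circuit depth of the quantum approximate optimization algorithm. *Quantum Inf. Process.* 20, 2021.

[5] M. Amy, D. Maslov, M. Mosca. Polynomial-time T-depth optimization of Clifford+T circuits via matroid partitioning. arXiv:1303.2042.

[6] T. Goubault de Brugière, S. Martiel. Faster and shorter synthesis of Hamiltonian simulation circuits. arXiv:2404.03280.

[7] X. Sun, G. Tian, S. Yang, P. Yuan, S. Zhang. Asymptotically optimal circuit depth for quantum state preparation and general unitary synthesis. *IEEE Trans. CAD* 42, 2023.

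[8] A. Burov, C. Javerzac. Logarithmic depth compression of Heisenberg Hamiltonian simulation by fan-out parallelization, with built-in error detection. arXiv:2608.20250.

[9] C. Moore, M. Nilsson. Parallel quantum computation and quantum codes. *SIAM J. Comput.* 31, 2001.

[10] D. T. Stephen et al. Experimental advantages from tunable space-time tradeoffs in quantum circuits. arXiv:2612.27216.

[11] A. Barenco et al. Elementary gates for quantum computation. *Phys. Rev. A* 52, 1995.

[12] H. Buhrman, R. Cleve, M. Koucký, B. Loff, F. Speelman. Computing with a full memory: catalytic space. *STOC*, 2014.

[13] G. H. Low, V. Kliuchnikov, L. Schaeffer. Trading T gates for dirty qubits in state preparation and unitary synthesis. arXiv:1812.00954.

[14] M. Folkertsma, I. Mertz, S. Strelchuk, S. Subramanian. Fast Cliffords when your quantum memory is full. arXiv:2609.40144.

[15] J. Cook, E. Pyne. Efficient catalytic graph algorithms. arXiv:2509.06209.

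[16] J. Nie, W. Zi, X. Sun. Quantum circuit for multi-qubit Toffoli gate with optimal resource. arXiv:2402.05053.

[17] Y. Dodis, M. Pătraşcu, M. Thorup. Changing base without losing space. *STOC*, 2010.

[18] G. D. Kahanamoku-Meyer, N. Y. Yao. Fast quantum integer multiplication with zero ancillas. arXiv:2403.18006.

[19] N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42, 1995.

[20] V. Shende, I. Markov, S. Bullock. Minimal universal two-qubit controlled-NOT-based circuits. *Phys. Rev. A* 69, 2004.

[21] A. Childs, Y. Su, M. Tran, N. Wiebe, S. Zhu. Theory of Trotter error with commutator scaling. *Phys. Rev. X* 11, 2021.

[22] B. Claudon, J. Zylberman, C. Feniou, F. Debbasch, A. Peruzzo, J.-P. Piquemal. Polylogarithmic-depth controlled-NOT gates without ancilla qubits. *Nat. Commun.* 15, 2024. arXiv:2312.13206.

[23] E. Farhi, J. Goldstone, S. Gutmann. A quantum approximate optimization algorithm. arXiv:1411.4028.
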